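\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\bu{\mathbf u}
\def\bp{\mathbf p}
\def\cP{\mathcal P}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\one{\mathbf 1}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The Fujita threshold and the hair trigger effect for systems with different dispersal tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider cooperative systems $\partial_tu_i=L_iu_i+f_i(u_1,\dots,u_m)$ in $\R^N$. The $f_i$ are sums of monomials, and each species has its own nonlocal dispersal operator or fractional Laplacian, with its own tails. We prove that the Fujita threshold of every irreducible superlinear system of this kind is the value of an explicit finite linear program. For the Escobedo--Herrero system with sources $v^p$, $u^q$ ($p,q\geq1$) and dispersal orders $a\leq b$, we find the critical curve in closed form and settle all the critical cases. The curve changes nature at $pq=b/a$, and it may contain an arc along which small solutions are global. As an application, we determine when the hair trigger effect holds in the associated population models.
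\end{abstract}

\section{Introduction}

This paper deals with nonnegative solutions $\bu=(u_1,\dots,u_m)$ of
\begin{equation}\label{sys}
\partial_tu_i=L_iu_i+f_i(\bu)\quad\text{in }(0,\infty)\times\R^N,\qquad 1\leq i\leq m.
\end{equation}
Each $f_i$ is a sum of monomials. Each $L_i$ is a dispersal operator $J_i*u-u$ or a fractional Laplacian, whose tails are measured by an \emph{order} $\beta_i\in(0,2]$. Our goal is to locate the frontier between systems for which all positive solutions blow up and systems for which small solutions are global, when the orders are allowed to differ. The model case is
\begin{equation}\label{two}
\partial_tu=L_1u+v^p,\qquad \partial_tv=L_2v+u^q,
\end{equation}
where $L_1$ has order $a$ and $L_2$ has order $b\geq a$.

We apply the answer to the population model
\begin{equation}\label{pop}
\partial_tu_i=L_iu_i+f_i(\bu)(1-u_i),\qquad 1\leq i\leq m,
\end{equation}
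in which mutualistic species with different dispersal abilities are subject to a weak Allee effect. There the question is whether every small inoculum leads to invasion, a property known as the \emph{hair trigger effect}.

\medskip

For a single equation $\partial_tu=Lu+u^p$, all positive solutions blow up exactly when $N\leq\beta/(p-1)$, where $\beta$ is the order of $L$. For the Laplacian this is due to Fujita \cite{Fuj} and, in the critical case, to \cite{Hay,KST}. The fractional Laplacian was treated by Sugitani \cite{Sug}, compactly supported kernels by Garc\'{\i}a-Meli\'an and Quir\'os \cite{GQ}, and kernels with general tails by Alfaro \cite{Alf}, whose work is our starting point. More general scalar equations are studied in \cite{Bil,LS} and, recently, in \cite{CFL,MP}.

For systems, the basic result is that of Escobedo and Herrero \cite{EH}. If $L_1=L_2=\Delta$ and $pq>1$, then all nontrivial solutions of \eqref{two} blow up if and only if
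\begin{equation}\label{EH}
N\leq 2\,\frac{\max(p,q)+1}{pq-1}.
\end{equation}
This was extended to different diffusivities \cite{FLU}, product nonlinearities \cite{EL}, cyclic systems \cite{Ume}, a common fractional Laplacian \cite{KO} and a common compactly supported kernel \cite{Yan}. In all these works the species spread on the same scale.

For different orders, sufficient conditions for blow up have been derived in \cite{GK,KQ,Vil}, and product nonlinearities have been studied by probabilistic methods in \cite{LW,BLW}. To our knowledge the threshold itself was not known, even for \eqref{two} with two fractional Laplacians. We determine it for the general system \eqref{sys}, and we decide what happens on the threshold for \eqref{two}.

Let us explain the difficulty. When $a<b$, system \eqref{two} has no scaling, even asymptotically. At time $t$ the species $u$ has reached the distance $t^{1/a}$, whereas the bulk of $v$ lies within the much smaller distance $t^{1/b}$. The quantity of $v$ that $u$ produces far away stays where it is until time $t^{b/a}$, and only then merges with the bulk. One turn of this feedback loop thus raises amplitudes to the power $pq$, but it also raises time to the power $b/a$. The loop is unstable if $pq>b/a$. If $pq<b/a$ it is stable, and it can select a nonlinear decay rate. To capture such effects we follow each species on all the scales $t^{1/\beta_j}$ at once. The corresponding decay exponents obey finitely many linear inequalities, and we show that there is no other obstruction to global existence, apart from possible borderline ones.

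\medskip

The link between blow up and the hair trigger effect was discovered by Aronson and Weinberger \cite{AW} for $\partial_tu=\Delta u+u^p(1-u)$. For one nonlocal equation, the hair trigger effect is proved in \cite{Alf} when $p-1<\beta/(2N)$, and along a sequence of times when $p-1\leq\beta/N$. Nondegenerate reactions are considered in \cite{FT}. We obtain it for systems, throughout the blow up range, by an argument that uses the blow up theorem as a black box.

\section{Assumptions and results}\label{s:results}

The assumption on the kernels is that of \cite{Alf}, with evenness in place of radial symmetry.

\begin{assumption}[Dispersal]\label{ass:L}
For each $i$ there are $\beta_i\in(0,2]$ and $A_i>0$ such that either $L_i=-A_i(-\Delta)^{\beta_i/2}$, or $L_iu=J_i*u-u$, where $J_i$ is an even bounded probability density with
$$
\widehat{J_i}(\xi)=1-A_i|\xi|^{\beta_i}+o(|\xi|^{\beta_i})\quad\text{as }\xi\to0.
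$$
\end{assumption}

A radial kernel with finite variance has order $2$. A radial kernel equivalent to $C|x|^{-N-\beta}$ at infinity, with $0<\beta<2$, has order $\beta$. We require no pointwise bound on the tails.

\begin{assumption}[Reactions]\label{ass:f}
We have $f_i(\bu)=\sum_{\bp\in\cP_i}k_{i,\bp}\bu^{\bp}$, where $k_{i,\bp}>0$, $\bu^\bp=u_1^{p_1}\cdots u_m^{p_m}$, and $\cP_i$ is a finite nonempty set of vectors with entries in $\{0\}\cup[1,\infty)$. The system is \emph{superlinear}: for some $\mu\in(0,\infty)^m$,
$$
\eta:=\min\{\bp\cdot\mu-\mu_i:\ 1\leq i\leq m,\ \bp\in\cP_i\}>0.
$$
It is also \emph{irreducible}: the graph with an edge $j\to i$ whenever $f_i$ depends on $u_j$ is strongly connected.
\end{assumption}

Both assumptions are in force throughout. Superlinearity holds if all monomials have degree larger than $1$. For \eqref{two} with $p,q\geq1$ and $pq>1$, it holds with $\mu=(p+1,q+1)$.

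Initial data are nonnegative, bounded and uniformly continuous, and solutions are mild solutions. As is standard, there is a unique maximal solution. Either it is global, or its sup norm becomes unbounded in finite time, in which case we say that it \emph{blows up}. The comparison principle holds for \eqref{sys}, and for \eqref{pop} in the invariant region $[0,1]^m$.

\medskip

We now define the threshold. Put
$$
\theta_i=1/\beta_i,\qquad\Theta=\{\theta_1,\dots,\theta_m\},\qquad\theta_-=\min\Theta,\qquad\theta_+=\max\Theta .
$$
Given $\nu\geq0$, we call $(\mathrm{LP}_\nu)$ the following system for real unknowns $e_i(\theta)$, $1\leq i\leq m$, $\theta\in\Theta$. For all $i$ and all $\theta\leq\theta'$ in $\Theta$,
\begin{align}
&0\leq e_i(\theta')-e_i(\theta)\leq\nu(\theta'-\theta),\label{P1}\\
&e_i(\theta)/\theta\leq e_i(\theta')/\theta'\leq\nu&&\text{if }\theta\geq\theta_i,\label{P2}\\
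&e_i(\theta')\leq\bp\cdot e(\theta)+\nu(\theta'-\theta)-\min(1,\theta'/\theta_i)&&\text{if }\bp\in\cP_i.\label{P3}
\end{align}
A solution is \emph{strict} if $e_i(\theta_+)<\nu\theta_+$ for all $i$.

Think of $\nu$ as the dimension and of $t^{-e_i(\theta)}$ as the average of $u_i(t,\cdot)$ on the ball of radius $t^\theta$. Then \eqref{P1} says that the average decreases with the radius while the mass increases. Condition \eqref{P2} says that little escapes from a ball which dispersal has not had time to cross, and \eqref{P3} accounts for production.

The inequalities are linear in $(e,\nu)$. We define the \emph{Fujita dimension} of \eqref{sys} as the value of the linear program
$$
N_F:=\inf\{\nu\geq0:\ (\mathrm{LP}_\nu)\text{ has a solution}\}.
$$
It is finite, since $e_i(\theta)=\mu_i\theta/(\eta\theta_-)$ is a solution for large $\nu$. It depends only on the orders and the exponents. A solution of $(\mathrm{LP}_\nu)$ is a strict solution of $(\mathrm{LP}_{\nu'})$ for every $\nu'>\nu$.

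\begin{theo}[Systematic blow up]\label{th:blow}
If $N<N_F$, then every solution of \eqref{sys} whose initial components are all nontrivial blows up.
\end{theo}

\begin{theo}[Blow up vs global existence]\label{th:global}
Assume that $(\mathrm{LP}_N)$ has a strict solution $e$, as is the case whenever $N>N_F$.

(i) If the $u_i(0,\cdot)$ are small enough in $L^1\cap L^\infty$, then the solution of \eqref{sys} is global, and
$$
\|u_i(t,\cdot)\|_{L^\infty}\leq C(1+t)^{-e_i(\theta_-)}\quad\text{for all }t\geq0.
$$

(ii) If all the $u_i(0,\cdot)$ are large enough on a unit ball, then the solution blows up.
\end{theo}

For $m=1$ one finds $N_F=\beta/(p-1)$. For \eqref{two} we solve the program and also treat $N=N_F$.

\begin{theo}[Two species]\label{th:two}
Consider \eqref{two} with $0<a\leq b\leq2$, $p,q\geq1$ and $pq>1$. Set
$$
N_1=\frac{aq+b}{pq-1},\quad N_2=\frac{ap+b}{pq-1},\quad N_3=\frac{ab(q+1)}{aq(p-1)+b(q-1)},\quad N_4=a+\frac{N_1}{q}.
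$$
Then
\begin{equation}\label{NF}
N_F=\begin{cases}\max(N_1,N_2,N_3)&\text{if }pq>b/a,\\ \max(N_1,N_4)&\text{if }pq\leq b/a.\end{cases}
\end{equation}
If $N\leq N_F$, every nontrivial solution blows up, except in the case
\begin{equation}\label{exc}
pq\leq b/a,\qquad q>1,\qquad N=N_4>N_1.
\end{equation}
If $N>N_F$, or if \eqref{exc} holds, then $(\mathrm{LP}_N)$ has a strict solution, and solutions with small data in $L^1\cap L^\infty$ are global and tend to $0$ uniformly.
\end{theo}

When $a=b$ we have $N_3=N_1$, and we recover \eqref{EH} with $a$ in place of $2$. The critical case then always belongs to the blow up range. For $a<b$ this is no longer true. For instance, if $N=2$, $a=1/2$ and $b=2$, then \eqref{exc} holds along the whole arc
$$
p=\frac{4(q+1)}{3q^2},\qquad 1<q<\frac43 .
$$
The nonlinear decay rate mentioned in the introduction is computed in Remark \ref{rem:rate}.

Let us point out two limits of these results. Exponents in $(0,1)$ are not covered. For a general system \eqref{sys} in dimension exactly $N_F$, we only have the sufficient condition of Theorem \ref{th:global}.

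\medskip

We turn to \eqref{pop}. We say that the species are \emph{connected by pure powers} if the graph with an edge $j\to i$ whenever $f_i$ contains a term $ku_j^p$ is strongly connected. This is true for \eqref{two}.

\begin{theo}[Hair trigger effect]\label{th:hair}
Assume that the species are connected by pure powers, and consider \eqref{pop} with data in $[0,1]^m$.

(i) Suppose that $N<N_F$, or that the reactions are those of \eqref{two}, $N=N_F$ and \eqref{exc} fails. Then every nontrivial solution tends to $(1,\dots,1)$ as $t\to\infty$, locally uniformly in $\R^N$.

(ii) Suppose that $(\mathrm{LP}_N)$ has a strict solution. Then solutions with small data in $L^1\cap L^\infty$ tend to $0$ uniformly.
\end{theo}

For the reactions of \eqref{two}, exactly one of (i) and (ii) applies. Two identical species give back the scalar equation, in the whole range $p-1\leq\beta/N$.

\medskip

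Section \ref{s:basic} collects preliminary facts. Theorems \ref{th:blow} and \ref{th:global} are proved in Sections \ref{s:blow} and \ref{s:global}. Section \ref{s:two} is devoted to two species, and Section \ref{s:hair} to the hair trigger effect.

\section{Notations and basic facts}\label{s:basic}

We write $B_R$ for the closed ball of radius $R$ centred at $0$, $r\vee s=\max(r,s)$, and $|\bp|=\sum_jp_j$. Note that $|\bp|\geq1$ for $\bp\in\cP_i$. Positive constants $c$, $C$ may change from line to line. With $P^i_t=e^{tL_i}$, solutions of \eqref{sys} satisfy
\begin{equation}\label{duhamel}
u_i(t)=P^i_{t-s}u_i(s)+\int_0^{t-s}P^i_\tau f_i(\bu(t-\tau))\,d\tau,\qquad0\leq s\leq t.
\end{equation}
All terms are nonnegative, so discarding some of them gives lower bounds.

The next lemma contains all that we need about dispersal. It is a form of the local limit theorem; compare \cite{CCR}. We drop the index $i$.

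\begin{lem}[The linear equation]\label{lem:lin}
The operator $P_t$ is the convolution with a probability measure $\alpha_t\delta_0+\psi_t(x)\,dx$, where $0\leq\alpha_t\leq e^{-t}$. There are $c_0\in(0,1)$ and $t_0>0$ such that the following hold.

(i) $\psi_t\leq Ct^{-N/\beta}$ for all $t>0$. For each $M>0$, $\psi_t\geq c_Mt^{-N/\beta}$ on $B_{Mt^{1/\beta}}$ when $t$ is large.

(ii) If $t\geq t_0$, $R>0$ and $\rho=R\vee t^{1/\beta}$, then $P_t\one_{B_R}\geq c_0(R/\rho)^N$ on $B_{\rho/2}$.

(iii) If $0<t\leq1$, then $P_t\one_{B_1}\geq c_0$ on $B_1$.

(iv) For each $R>0$, $\sup_{|h|\leq R}\|\psi_t(\cdot+h)-\psi_t\|_{L^1}\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $G$ be the stable density with Fourier transform $e^{-A|\xi|^\beta}$. It is bounded, continuous and positive. We claim that
\begin{equation}\label{llt}
t^{N/\beta}\psi_t(t^{1/\beta}\,\cdot)\to G\quad\text{uniformly and in }L^1,\text{ as }t\to\infty.
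\end{equation}
For the fractional Laplacian, $\alpha_t=0$ and the two sides are equal.

For a kernel $J$, we have $\alpha_t=e^{-t}$ and $\psi_t=e^{-t}\sum_{k\geq1}t^kJ^{*k}/k!\leq\|J\|_{L^\infty}$. The Fourier transform of $\psi_t-te^{-t}J$ is $e^{-t}(e^{t\widehat J}-1-t\widehat J)$, whose modulus is at most $t^2\widehat J^{\,2}e^{-t(1-|\widehat J|)}$. Choose $\xi_0>0$ with $\widehat J-1\leq-A|\xi|^\beta/2$ on $B_{\xi_0}$. Outside this ball $\sup|\widehat J|<1$, and $\widehat J\in L^2$, so the contribution to the inversion formula is exponentially small. Inside the ball, the transform is $e^{t(\widehat J-1)}+O((1+t)e^{-t})$. We rescale $\xi$ by $t^{-1/\beta}$ and use dominated convergence. This gives uniform convergence in \eqref{llt}, and Scheff\'e's lemma gives convergence in $L^1$.

Items (i) and (iv) follow. In (ii), if $R\leq t^{1/\beta}$ we use (i) with $M=2$. Otherwise $x+B_{t^{1/\beta}/2}\subset B_R$ for $x\in B_{R/2}$, and we use (i) again. For a kernel $J$, (iii) follows from $\alpha_t\geq e^{-1}$. For the fractional Laplacian, it follows from $|B_1\cap(x+B_{t^{1/\beta}})|\geq ct^{N/\beta}$ for $x\in B_1$.
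\end{proof}

\begin{lem}[Large data]\label{lem:large}
There is $\Lambda>0$ such that any solution of \eqref{sys} with $u_i(s,\cdot)\geq\Lambda$ on $B_1$ for all $i$, at some time $s$, blows up.
\end{lem}

\begin{proof}
Suppose that the solution is global. Pick $\bp^i\in\cP_i$ and let $w_i(t)=\min_{B_1}u_i(s+t,\cdot)$. By \eqref{duhamel} and Lemma \ref{lem:lin} (iii),
$$
w_i(t)\geq c\Lambda+c\int_0^tw(\tau)^{\bp^i}d\tau,\qquad0\leq t\leq1.
$$
Let $\zeta$ solve $\zeta'=c\,\zeta^{1+\eta}/\max_j\mu_j$, with $\zeta(0)\geq1$ so large that $\zeta$ blows up before time $1$. Then $z_i=\zeta^{\mu_i}$ satisfies $z_i'\leq cz^{\bp^i}$. If $c\Lambda>\max_iz_i(0)$, there can be no first time at which some $w_i$ equals $z_i$. Hence $w_i>z_i$ as long as $\zeta$ exists, which is absurd.
\end{proof}

By translation invariance, this proves Theorem \ref{th:global} (ii).

\section{Systematic blow up}\label{s:blow}

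In this section $\bu$ is a global solution of \eqref{sys} whose initial components are all nontrivial. We extract from it a solution of $(\mathrm{LP}_N)$.

\subsection{A priori estimates on the decay exponents}

For $\theta\in\Theta$, let $\bar e_i(\theta)\in[-\infty,+\infty]$ be the infimum of the real numbers $e$ for which there is $c>0$ such that
$$
u_i(t,x)\geq ct^{-e}\quad\text{for all large }t\text{ and all }|x|\leq ct^\theta.
$$
Clearly $\bar e_i$ is nondecreasing. In the sums $\bp\cdot\bar e$, indices with $p_j=0$ are omitted.

\begin{lem}\label{lem:exp}
We have $\bar e_i(\theta)>-\infty$ and $\bar e_i(\theta_i)\leq N\theta_i$. Moreover,
\begin{align}
&\bar e_i(\theta)/\theta\leq\bar e_i(\theta')/\theta'&&\text{if }\theta_i\leq\theta<\theta',\label{Q2}\\
&\bar e_i(\theta')\leq\bp\cdot\bar e(\theta)+N(\theta'-\theta)-\min(1,\theta'/\theta_i)&&\text{if }\theta\leq\theta'\leq\theta\vee\theta_i,\ \bp\in\cP_i.\label{Q3}
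\end{align}
\end{lem}

\begin{proof}
Since $u_i(t)\geq P_t^iu_i(0)$, Lemma \ref{lem:lin} (i) gives, for large $t$,
\begin{equation}\label{init}
u_i(t,\cdot)\geq ct^{-N\theta_i}\quad\text{on }B_{t^{\theta_i}}.
\end{equation}
Thus $\bar e_i(\theta_i)\leq N\theta_i$.

To prove \eqref{Q2}, take a real $e>\bar e_i(\theta')$ and let $s=t^{\theta/\theta'}$ with $t$ large. Then $u_i(s)\geq ct^{-e\theta/\theta'}$ on $B_R$, where $R=ct^\theta$. We have $t-s\geq t_0$ and $(t-s)^{\theta_i}\leq t^\theta$. By Lemma \ref{lem:lin} (ii), the same bound holds for $u_i(t)$ on $B_{R/2}$, with a smaller constant. Hence $\bar e_i(\theta)\leq e\theta/\theta'$.

To prove \eqref{Q3}, we may assume that $\bar e_j(\theta)<+\infty$ whenever $p_j>0$. For these $j$, take real numbers $e_j>\bar e_j(\theta)$. For large $t$,
$$
f_i(\bu)\geq ct^{-\bp\cdot e}\quad\text{on }[t/2,t]\times B_R,\qquad R=ct^\theta .
$$
Let $\tau_1=t^{\min(1,\theta'/\theta_i)}$, and keep in \eqref{duhamel} only the values $\tau\in[\tau_1/4,\tau_1/2]$. For these, $R\vee\tau^{\theta_i}$ is comparable to $t^{\theta'}$, because either $\theta'\leq\theta_i$ or $\theta'=\theta$. Lemma \ref{lem:lin} (ii) gives
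$$
u_i(t,\cdot)\geq c\,\tau_1\,t^{-\bp\cdot e-N(\theta'-\theta)}\quad\text{on }B_{ct^{\theta'}},
$$
and \eqref{Q3} follows. The argument applies even if some $\bar e_j(\theta)$ equals $-\infty$.

Finally, suppose that $\bar e_j(\theta)=-\infty$ for some $j$ and $\theta$. Then $\bar e_j(\theta_-)=-\infty$, while $\bar e_i(\theta_-)\leq N\theta_i$ for all $i$. By \eqref{Q3} with $\theta=\theta'=\theta_-$ and irreducibility, $\bar e_i(\theta_-)=-\infty$ for all $i$. All components then tend to infinity uniformly on $B_1$, which contradicts Lemma \ref{lem:large}.
\end{proof}

\subsection{Proof of systematic blow up}

Theorem \ref{th:blow} is an immediate consequence of the next statement.

\begin{prop}\label{prop:nec}
The system $(\mathrm{LP}_N)$ has a solution $e$ such that $u_i(t,0)\geq t^{-e_i(\theta_-)-o(1)}$ as $t\to\infty$, for all $i$.
\end{prop}

\begin{proof}
We pass from pointwise bounds to averages by setting
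$$
e_i(\theta)=\min\{\bar e_i(\zeta)+N(\theta-\zeta):\ \zeta\in\Theta,\ \zeta\leq\theta\}.
$$
These numbers are finite, $e_i\leq\bar e_i$, and $e_i(\theta_-)=\bar e_i(\theta_-)$. In particular the lower bound on $u_i(t,0)$ holds. The upper bound in \eqref{P1} is clear. So is $e_i(\theta)\leq N\theta$ for $\theta\geq\theta_i$, by taking $\zeta=\theta_i$.

Let $\theta<\theta'$, and let $\zeta$ achieve the minimum for $e_i(\theta')$. If $\zeta\leq\theta$, then
$$
e_i(\theta')\geq e_i(\theta)+N(\theta'-\theta).
$$
This gives the lower bound in \eqref{P1}. It also gives \eqref{P2} when $\theta\geq\theta_i$, since then $N\geq e_i(\theta)/\theta$. If $\zeta>\theta$, then $e_i(\theta')\geq\bar e_i(\zeta)\geq e_i(\theta)$, and \eqref{P1} holds again. If in addition $\theta\geq\theta_i$, then $\bar e_i(\zeta)=e_i(\theta')-N(\theta'-\zeta)\leq N\zeta$. Using \eqref{Q2} we get
$$
\frac{e_i(\theta')}{\theta'}\geq\frac{\bar e_i(\zeta)}{\zeta}\geq\frac{\bar e_i(\theta)}{\theta}\geq\frac{e_i(\theta)}{\theta}.
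$$
This proves \eqref{P1} and \eqref{P2}.

Now let $\theta\leq\theta'$ and $\bp\in\cP_i$. For each $j$ with $p_j>0$, let $\zeta_j$ achieve the minimum for $e_j(\theta)$, and let $\zeta$ be the smallest of the $\zeta_j$. Since $\bar e_j$ is nondecreasing and $p_j\geq1$,
$$
\bp\cdot e(\theta)\geq\bp\cdot\bar e(\zeta)+N(\theta-\zeta).
$$
Put $\zeta'=\min(\theta',\zeta\vee\theta_i)$. Then \eqref{Q3} applies to $(\zeta,\zeta')$, and $\min(1,\zeta'/\theta_i)=\min(1,\theta'/\theta_i)$. Therefore
$$
e_i(\theta')\leq\bar e_i(\zeta')+N(\theta'-\zeta')\leq\bp\cdot\bar e(\zeta)+N(\theta'-\zeta)-\min(1,\theta'/\theta_i).
$$
The last two displays give \eqref{P3}.
\end{proof}

\section{Global existence for small data}\label{s:global}

We now prove Theorem \ref{th:global} (i). Since the kernels obey no pointwise tail bound, we estimate the concentration of mass. For a bounded function $g\geq0$ with decreasing rearrangement $g^*$, and for $R>0$, set
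$$
[g]_R=\sup_{|E|=R^N}\frac1{R^N}\int_Eg=\frac1{R^N}\int_0^{R^N}g^*(\sigma)\,d\sigma .
$$
This is the classical maximal rearrangement \cite{BS}. Norms built on it with logarithmic weights have been used for local solvability in \cite{IIK}. The quantity $[g]_R$ is subadditive in $g$ and nonincreasing in $R$. It satisfies $g^*(R^N)\leq[g]_R$, and $\sup_R[g]_R=\|g\|_{L^\infty}$.

We claim that
\begin{equation}\label{smooth}
[P^i_\tau g]_R\leq e^{-\tau}[g]_R+C[g]_{R\vee\tau^{\theta_i}}.
\end{equation}
Indeed, $[\psi^i_\tau*g]_R\leq[g]_R$ by translation invariance. Next, let $\rho=\tau^{\theta_i}$ and $\lambda=g^*(\rho^N)$. Then $\lambda\leq[g]_\rho$ and $\int(g-\lambda)_+\leq\rho^N[g]_\rho$. Since $g\leq\lambda+(g-\lambda)_+$, Lemma \ref{lem:lin} (i) yields $\psi_\tau^i*g\leq C[g]_\rho$. These two bounds prove \eqref{smooth}.

\subsection{A family of weights}

Let $e$ be a strict solution of $(\mathrm{LP}_N)$. Extend each $e_i$ to a continuous function on $\R$ which is affine between consecutive points of $\Theta$, constant on $(-\infty,\theta_-]$, and of slope $N$ on $[\theta_+,\infty)$. Thus
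$$
e_i(\theta)=N\theta-\delta_i\quad\text{for }\theta\geq\theta_+,\qquad\text{with }\delta_i>0 .
$$

Inequalities \eqref{P1}--\eqref{P3}, with $\nu=N$, now hold for all real $\theta\leq\theta'$. This is clear for \eqref{P1}. For \eqref{P2}, it follows from the monotonicity of $e_i(\theta)/\theta$ on each affine piece. For \eqref{P3}, first let $\theta_-\leq\theta\leq\theta'\leq\theta_+$. This triangle is cut into cells with vertices in $\Theta^2$, on each of which both sides are affine, so the inequality holds there. Moving $\theta$, or both variables, below $\theta_-$ leaves the left side unchanged and the right side no smaller. Moving $\theta'$ beyond $\theta_+$ adds the same amount to both sides. Moving $\theta$ beyond $\theta_+$ as well does not decrease the right side, because $|\bp|\geq1$.

For $T\geq2$ and $R>0$, define
$$
\Omega_i(T,R)=T^{-e_i(\log R/\log T)},\qquad h_i(T,R)=(\log T)^{-K\mu_i}\,\Omega_i(T,R),\qquad K=3/\eta .
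$$
The logarithmic factor will allow for equality in \eqref{P1}--\eqref{P3}. This is what makes the case \eqref{exc} accessible.

By \eqref{P1}, $h_i$ is nonincreasing in $R$ and $R^Nh_i$ is nondecreasing in $R$. By \eqref{P3},
\begin{equation}\label{prod}
\Big(\frac rR\Big)^N\Omega(T,r)^\bp\leq\frac{\Omega_i(T,R)}{\min(T,R^{\beta_i})}\qquad\text{for }0<r\leq R,\ \bp\in\cP_i.
\end{equation}

\begin{lem}\label{lem:h}
Let $2\leq S\leq T$. Then
\begin{align}
h_i(S,R)&\leq(T/S)^C\,h_i(T,R)&&\text{for all }R>0,\label{h1}\\
h_i(S,R)&\leq C\,h_i(T,R)&&\text{for }R\geq(T/2)^{\theta_i}.\label{h2}
\end{align}
\end{lem}

\begin{proof}
The derivative of $\log\Omega_i$ with respect to $\log T$ is $\theta e_i'(\theta)-e_i(\theta)$, where $\theta=\log R/\log T$. It takes finitely many values, and \eqref{h1} follows.

By the monotonicity properties in $R$, it suffices to prove \eqref{h2} for $R\geq T^{\theta_i}$. Since $\Omega_i=R^{-e_i(\theta)/\theta}$, condition \eqref{P2} then gives $\Omega_i(S,R)\leq\Omega_i(T,R)$. Let $\gamma=\theta_-/\theta_+$. If $S\geq T^\gamma$, the two logarithms are comparable and we are done. If $S<T^\gamma$, note that $R\geq(T^\gamma)^{\theta_+}$. Hence
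$$
h_i(S',R)=R^{-N}(S')^{\delta_i}(\log S')^{-K\mu_i}\quad\text{for }2\leq S'\leq T^\gamma.
$$
As $\delta_i>0$, we get $h_i(S,R)\leq Ch_i(T^\gamma,R)$, and the first case concludes.
\end{proof}

\subsection{Proof of global existence}

\begin{proof}[Proof of Theorem \ref{th:global} (i)]
Write $T=t+2$ and $S=s+2$. Let $0<\ep\leq1$, and suppose that a nonnegative function $\bu$ satisfies
\begin{equation}\label{boot}
[u_j(s)]_R\leq\ep^{\mu_j}h_j(S,R)\qquad\text{for all }j,\ s\geq0,\ R>0.
\end{equation}
We show that the right side of Duhamel's formula satisfies the same bounds.

\emph{The sources.} We claim that
\begin{equation}\label{source}
[f_i(\bu(s))]_R\leq C\ep^{\mu_i+\eta}\,\frac{h_i(S,R)}{(\log S)^2\min(S,1+R^{\beta_i})}.
\end{equation}
Let $\bp\in\cP_i$, and first let $R\geq1$. If $|\bp|>1$, the Hardy--Littlewood inequality $\int_E\prod g_j\leq\int_0^{|E|}\prod g_j^*$ and \eqref{boot} give
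$$
[\bu(s)^\bp]_R\leq\ep^{\bp\cdot\mu}(\log S)^{-K\bp\cdot\mu}\,N\int_0^R\Big(\frac rR\Big)^N\Omega(S,r)^\bp\,\frac{dr}r .
$$
The function $r^N\Omega(S,r)^\bp$ is proportional to $r^N$ for $r\leq S^{\theta_-}$, and to $r^{-N(|\bp|-1)}$ for $r\geq S^{\theta_+}$. So the integral is at most $C\log S$ times the supremum over $r\leq R$ of the left side of \eqref{prod}. Since $\bp\cdot\mu\geq\mu_i+\eta$ and $K\eta=3$, this gives the bound \eqref{source} for $\bu^\bp$. If $|\bp|=1$, then $\bu^\bp$ is one of the $u_j$, and the bound follows directly from \eqref{boot} and \eqref{prod} with $r=R$.

For $R<1$, we bound $[\bu^\bp]_R$ by the sup norm and use $\Omega(S,1)^\bp\leq\Omega_i(S,1)=\Omega_i(S,R)$. This proves \eqref{source}.

\emph{The Duhamel term.} Let $\tau=t-s$. By \eqref{smooth} and \eqref{source},
$$
\Big[\int_0^tP^i_\tau f_i(\bu(s))\,ds\Big]_R\leq C\ep^{\mu_i+\eta}\int_0^t\Big(e^{-\tau}h_i(S,R)+\frac{h_i(S,R\vee\tau^{\theta_i})}{(\log S)^2\min(S,1+\tau)}\Big)ds.
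$$
Since $T/S\leq1+\tau$, the first term in the integral contributes at most $Ch_i(T,R)$, by \eqref{h1}. We split the second one.

Where $S\geq T/2$, we have $\tau\leq S$, and \eqref{h1} bounds the contribution by
$$
\frac{C\,h_i(T,R)}{(\log T)^2}\int_0^T\frac{d\tau}{1+\tau}\leq Ch_i(T,R).
$$
Where $S<T/2$, we have $\tau>T/2>S$, and \eqref{h2} bounds the contribution by
$$
C\,h_i(T,R)\int_2^\infty\frac{dS}{S(\log S)^2}\leq Ch_i(T,R).
$$

\emph{The initial data.} Let $\delta$ bound the norms of the $u_i(0)$ in $L^1$ and $L^\infty$. Then $[u_i(0)]_R\leq\delta\min(1,R^{-N})\leq C\delta h_i(2,R)$. By \eqref{smooth},
$$
[P_t^iu_i(0)]_R\leq C\delta\big(e^{-t}h_i(2,R)+h_i(2,R\vee t^{\theta_i})\big)\leq C\delta\,h_i(T,R).
$$
Here we used \eqref{h1}, and also \eqref{h2} for the second term when $t\geq2$.

\emph{Conclusion.} Choose $\ep$, and then $\delta$, so that $C(\delta+\ep^{\mu_i+\eta})\leq\ep^{\mu_i}$ for all $i$. The Picard iterates starting from $0$ increase and all satisfy \eqref{boot}. In particular, their $i$-th components are bounded by $C(1+t)^{-e_i(\theta_-)}$. Their limit solves the integral equation and is bounded on bounded time intervals. By Gronwall's lemma it coincides with the maximal solution, which is therefore global.
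\end{proof}

\section{Two species}\label{s:two}

We prove Theorem \ref{th:two}, writing $D=pq$ and $\kappa=b/a$. If one component of a solution is initially nontrivial, then both are nontrivial at positive times. Hence Theorem \ref{th:blow} applies to all nontrivial solutions.

\subsection{Solving the linear program}

Let $x_a=ae_1(1/a)$, $x_b=be_1(1/b)$, $y_a=ae_2(1/a)$, $y_b=be_2(1/b)$ and $d=1/a-1/b$. Put $F(y)=\nu-a+(py-\nu)/\kappa$. Then $(\mathrm{LP}_\nu)$ reads
\begin{gather*}
0\leq\frac{x_a}a-\frac{x_b}b\leq\nu d,\qquad0\leq\frac{y_a}a-\frac{y_b}b\leq\nu d,\qquad x_a\leq\nu,\qquad y_b\leq y_a\leq\nu,\\
x_b\leq py_b-a,\qquad x_a\leq py_a-a,\qquad x_a\leq F(y_b),\\
y_b\leq qx_b-b,\qquad y_a\leq qx_a-a,\qquad\frac{y_a}a\leq\frac{qx_b}b+\nu d-1.
\end{gather*}
A solution is strict if $x_a<\nu$ and $y_a<\nu$. Define
$$
y^*=\min(\nu,q\nu-a),\qquad\phi(y)=qF(y)-a-y .
$$

\begin{lem}\label{lem:reduce}
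Every solution satisfies $N_1\leq y_b\leq y^*$ and $\phi(y_b)\geq0$. Conversely, if $N_1\leq y\leq y^*$ and $\phi(y)\geq0$, then there is a solution with $y_b=y$ and $x_b>0$, and it is strict if $y<y^*$.
\end{lem}

\begin{proof}
From $y_b\leq qx_b-b\leq q(py_b-a)-b$ we get $y_b\geq N_1$. The other two inequalities follow from $y_b\leq y_a\leq\min(\nu,qx_a-a)$ and $x_a\leq\min(\nu,F(y_b))$.

Conversely, take $y_a=y_b=y$, $x_a=(y+a)/q$ and $x_b=(y+b)/q$. The first line of inequalities holds because $0<y\leq y^*$ and $q\geq1$. In the second line, $x_a\leq x_b\leq py-a$ because $y\geq N_1$, and $x_a\leq F(y)$ because $\phi(y)\geq0$. The third line consists of two equalities and the inequality $yd\leq\nu d$. Finally, $y<y^*$ means that $y_a<\nu$ and $x_a<\nu$.
\end{proof}

The function $\phi$ is affine with slope $D/\kappa-1$, and a direct computation gives
\begin{gather*}
\phi(q\nu-a)=\frac q\kappa(D-1)(\nu-N_2),\qquad\phi(\nu)=a(q+1)\Big(\frac\nu{N_3}-1\Big),\\
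\phi(N_1)=q\Big(1-\frac1\kappa\Big)(\nu-N_4).
\end{gather*}
The condition $N_1\leq y^*$ means that $\nu\geq N_1$ and $\nu\geq N_0:=(N_1+a)/q$, and likewise with strict inequalities. We have
$$
N_0=\frac{ap+a+(b-a)/q}{D-1}\leq N_2,\qquad N_4-N_0=a\Big(1-\frac1q\Big)\geq0.
$$

Suppose that $D>\kappa$. Then $\phi$ is increasing, and $\phi(y^*)=\min(\phi(\nu),\phi(q\nu-a))$. By Lemma \ref{lem:reduce}, $(\mathrm{LP}_\nu)$ is solvable if and only if $\nu\geq\max(N_1,N_2,N_3)$.

Suppose that $D\leq\kappa$. Then $\kappa>1$ and $\phi$ is nonincreasing, so we only have to test $y=N_1$. Thus $(\mathrm{LP}_\nu)$ is solvable if and only if $\nu\geq\max(N_1,N_4)$. This proves \eqref{NF}. Moreover, if \eqref{exc} holds and $\nu=N$, then $N>N_1$ and $N=N_4>N_0$. Hence $y=N_1<y^*$ gives a strict solution.

Every solution has $y_b>0$, and hence $x_b>0$. So Theorem \ref{th:global} gives the global existence and extinction statements of Theorem \ref{th:two}, while Theorem \ref{th:blow} covers $N<N_F$.

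\begin{rem}[A nonlinear decay rate]\label{rem:rate}
Let $\nu=N$ and $pq<b/a$. The zero of $\phi$ is
$$
Y=\frac{qN(b-a)-ab(q+1)}{b-apq}.
$$
Suppose that $N_1\leq Y<y^*$, as happens on the arc given after Theorem \ref{th:two}. Then some strict solution has $y_b=Y$, and no solution has $y_b>Y$. By Theorem \ref{th:global} and Proposition \ref{prop:nec}, every small nontrivial solution satisfies $\|v(t,\cdot)\|_{L^\infty}=t^{-Y/b+o(1)}$. This is slower than the linear rate $t^{-N/b}$, however small the data are.
\end{rem}

\subsection{Blow up in the critical cases}

Assume that $N=N_F$ and that \eqref{exc} fails. When $q=1$ we have $N_4=N_2=N_1+a$. So we are in at least one of the following cases:
\begin{enumerate}
\item[(a)] $N=N_1$;
\item[(b)] $N=N_3$ and $D>\kappa$;
\item[(c)] $N=N_2$, and either $D>\kappa$ or $q=1$.
\end{enumerate}
Suppose that $(u,v)$ is a nontrivial global solution. As in the classical critical cases \cite{Hay,KST,EH}, we look for a logarithmic gain of mass. Here the gain then has to overcome the delay. Set
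\begin{align*}
\cA(T)&=\inf\{t^{N/a}u(t,x):\ t\geq T,\ |x|\leq t^{1/a}\},\\
\cB(T)&=\inf\{t^{N/b}v(t,x):\ t\geq T,\ |x|\leq t^{1/b}\}.
\end{align*}
These functions are nondecreasing, and they are positive for large $T$ by \eqref{init}.

They also grow at most polynomially. Indeed, if $v\geq\lambda$ on $[T,T+1]\times B_1$, then $u(T+1)\geq c\lambda^p$ on $B_1$ by Lemma \ref{lem:lin} (iii). Lemma \ref{lem:large} then forces $\lambda\leq C$. Hence $\cB(T)\leq CT^{N/b}$, and similarly $\cA(T)\leq CT^{N/a}$.

\begin{lem}\label{lem:loops}
If $T_0$ is large enough, then for all $T\geq T_0$,
\begin{align}
\cA(2T)&\geq c\int_{T_0}^T\cB(s)^p\,s^{-(p-1)N/b}\,ds,\label{L1}\\
\cB(2T^\kappa)&\geq c\int_{T_0}^T\cA(s)^q\,s^{-(q-1)N/a}\,ds,\label{L2}\\
\cB(2T)&\geq c\int_{T_0}^T\cB(s/2)^D\,s^{(D-1)(N_1-N)/b}\,\frac{ds}s.\label{L3}
\end{align}
\end{lem}

\begin{proof}
If $t$ is large and $s\leq t/2$, Lemma \ref{lem:lin} (i) gives $\psi^i_{t-s}\geq ct^{-N\theta_i}$ on $B_{2t^{\theta_i}}$. By \eqref{duhamel},
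\begin{equation}\label{collect}
u_i(t,x)\geq ct^{-N\theta_i}\int_0^{t/2}\!\!\int_{B_{t^{\theta_i}}}f_i(\bu(s,y))\,dy\,ds\qquad\text{for }|x|\leq t^{\theta_i}.
\end{equation}

The integral of $v(s)^p$ over $B_{s^{1/b}}$ is at least $c\cB(s)^ps^{-(p-1)N/b}$. This ball is contained in $B_{t^{1/a}}$ if $s\leq T$ and $t\geq2T$, and \eqref{L1} follows. Likewise, the integral of $u(s)^q$ over $B_{s^{1/a}}$ is at least $c\cA(s)^qs^{-(q-1)N/a}$. This ball is contained in $B_{t^{1/b}}$ if $s\leq T$ and $t\geq2T^\kappa$, and \eqref{L2} follows.

For \eqref{L3}, let $R=(s/2)^{1/b}$, so that $R^a\leq s/2$. On $[s/2,s]\times B_R$ we have $v^p\geq c\cB(s/2)^ps^{-pN/b}$. Keeping $\tau\in[R^a/2,R^a]$ in \eqref{duhamel} and using Lemma \ref{lem:lin} (ii), we get
$$
u(s,\cdot)\geq c\,\cB(s/2)^p\,s^{(a-pN)/b}\quad\text{on }B_{R/2}.
$$
We insert this in \eqref{collect} for $v$, and note that $N+aq+b-DN=(D-1)(N_1-N)$.
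\end{proof}

\begin{lem}\label{lem:growth}
Let $M\geq2$ and $1\leq k<D$. If $Z\geq0$ grows at most polynomially and $Z(MT^k)\geq cZ(T)^D$ for all large $T$, then $Z$ is bounded near infinity.
\end{lem}

\begin{proof}
Multiplying $Z$ by a constant, we may assume that $c=1$. Suppose that $Z(T_1)>1$ for some large $T_1$, and let $T_{n+1}=MT_n^k$. Then $\log Z(T_n)\geq D^{n-1}\log Z(T_1)$, whereas $\log T_n\leq Cnk^n$. This contradicts polynomial growth.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:two}]
Apply \eqref{L3} with $4T$ in place of $T$, keeping only $s\in[2T,4T]$. The function $Z(T)=\cB(T)T^{(N_1-N)/b}$ then satisfies $Z(8T)\geq cZ(T)^D$. By Lemma \ref{lem:growth},
\begin{equation}\label{univ}
\cB(T)\leq CT^{(N-N_1)/b}\quad\text{for large }T.
\end{equation}
Below, $T_1$ denotes a fixed large number.

\emph{Case (a).} By \eqref{L3}, $\cB(T)\to\infty$. This contradicts \eqref{univ}.

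\emph{Case (b).} Keeping only the interval $[s/4,s/2]$ in \eqref{L1} gives $\cA(s)\geq c\cB(s/4)^ps^{1-(p-1)N/b}$. We insert this in \eqref{L2}. The equality $N=N_3$ means that $q+1=q(p-1)N/b+(q-1)N/a$, so
$$
\cB(2T^\kappa)\geq c\int_{T_1}^T\cB(s/4)^D\,\frac{ds}s .
$$
Hence $\cB(T)\to\infty$, and $\cB(2(8T)^\kappa)\geq c\cB(T)^D$. Since $\kappa<D$, this contradicts Lemma \ref{lem:growth}.

\emph{Case (c).} Let $\sigma(s)=\frac12(s/2)^{1/\kappa}$. Keeping only the interval $[\sigma(s),2\sigma(s)]$ in \eqref{L2} gives
\begin{equation}\label{delay}
\cB(s)\geq c\,\cA(\sigma(s))^q\,s^{(a-(q-1)N)/b}.
\end{equation}
We insert this in \eqref{L1}. The equality $N=N_2$ means that $ap+b=(D-1)N$, so
$$
\cA(2T)\geq c\int_{T_1}^T\cA(\sigma(s))^D\,\frac{ds}s .
$$
Hence $\cA(T)\to\infty$, and $\cA(8(2T)^\kappa)\geq c\cA(T)^D$. If $D>\kappa$, this contradicts Lemma \ref{lem:growth}. If $q=1$, then \eqref{delay} gives $\cB(s)s^{-a/b}\to\infty$. This contradicts \eqref{univ}, because $N-N_1=a$.
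\end{proof}

\section{Hair trigger effect}\label{s:hair}

Throughout this section the species are connected by pure powers, and $\bu$ is a solution of \eqref{pop} with values in $[0,1]^m$.

We first prove Theorem \ref{th:hair} (ii). By \eqref{P3}, a term $ku_j^p$ in $f_i$ gives $e_i(\theta_-)<pe_j(\theta_-)$. Following a cycle of such terms through $i$, we get $e_i(\theta_-)<\Pi\,e_i(\theta_-)$, where $\Pi$ is the product of the exponents along the cycle. The same computation with $\mu$ shows that $\Pi>1$. Hence $e_i(\theta_-)>0$, and (ii) follows from Theorem \ref{th:global} by comparison.

For (i), we show that a wide plateau always invades, and then that blow up creates such a plateau.

\subsection{Invasion from a plateau}

\begin{lem}\label{lem:ode}
For $\gamma,\ep\in(0,1)$ there are $T(\gamma,\ep)$ and $R(\gamma,\ep)$ with the following property. If one component of $\bu(s,\cdot)$ is at least $\gamma$ on $x+B_{R(\gamma,\ep)}$, then all components of $\bu(s+T(\gamma,\ep),x)$ are at least $1-\ep$.
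\end{lem}

\begin{proof}
Consider the system $z_i'=f_i(z)(1-z_i)$, with one initial component equal to $\gamma$ and the others equal to $0$. All components are nondecreasing and become positive, so they tend to $1$. Choose $T$ such that they exceed $1-\ep/2$ at time $T$, whichever component was selected.

Let $\chi$ be continuous and radially nonincreasing, supported in $B_1$, with $\chi(0)=1$ and $\chi\geq0$. Solve \eqref{pop} with the selected initial component equal to $\gamma\chi(\cdot/R)$ and the others equal to $0$. These solutions increase with $R$. Their limit is a bounded solution of the integral equation with constant data, so it equals $z$ by uniqueness. Thus their components exceed $1-\ep$ at $(T,0)$ when $R$ is large. The lemma follows by comparison and translation.
\end{proof}

\begin{lem}\label{lem:invade}
There is $R^*>0$ with the following property. If, at some time, one component of $\bu$ is at least $1/4$ on a ball of radius $R^*$, then $\bu\to(1,\dots,1)$ locally uniformly.
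\end{lem}

\begin{proof}
Let $\beta=\beta_1$, and let $c_0$, $t_0$ be given by Lemma \ref{lem:lin} for $L_1$. Put
$$
M=8^\beta+16^\beta+1,\qquad\gamma=\tfrac12c_0M^{-N/\beta},\qquad T=T(\gamma,1/2).
$$
Choose $R_0\geq R(\gamma,1/2)$ with $R_0^\beta\geq T\vee t_0$, and let $R^*=R_0+R(1/4,1/2)$. By Lemma \ref{lem:ode} and a translation, we may assume that $u_1(s_0,\cdot)\geq1/2$ on $B_{R_0}$ for some $s_0$.

Set $R_n=2^nR_0$ and $s_{n+1}=s_n+(8R_n)^\beta+T$. Suppose that $u_1(s_n,\cdot)\geq1/2$ on $B_{R_n}$. Since $u_1$ is a supersolution of the linear equation, Lemma \ref{lem:lin} (ii) gives
\begin{equation}\label{spread}
u_1(t,\cdot)\geq\gamma\ \text{ on }B_{4R_n}\qquad\text{for }s_n+(8R_n)^\beta\leq t\leq s_n+MR_n^\beta.
\end{equation}
Lemma \ref{lem:ode} then gives $u_1(s_{n+1},\cdot)\geq1/2$ on $B_{R_{n+1}}$. By induction, \eqref{spread} holds for all $n$.

By the choice of $M$ and $R_0$, consecutive time intervals in \eqref{spread} overlap. So on any given ball we have $u_1\geq\gamma$ for all large $t$. We conclude by Lemma \ref{lem:ode}, with $\ep$ arbitrary.
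\end{proof}

\subsection{Formation of a plateau}

\begin{proof}[Proof of Theorem \ref{th:hair} (i)]
For $0<\ep\leq1/2$, let $\mathbf w$ solve
$$
\partial_tw_i=L_iw_i+\ep f_i(\mathbf w),\qquad\mathbf w(0)=\bu(0)/4.
$$
Since the species are connected by pure powers, all components of $\mathbf w$ are nontrivial at positive times. Hence $\mathbf w$ blows up. If $N<N_F$, this follows from Theorem \ref{th:blow}, because $N_F$ does not depend on the coefficients. In the critical case it follows from Theorem \ref{th:two}: as $pq\neq1$, the factor $\ep$ is removed by multiplying the two unknowns by suitable constants.

Let $t_\ep$ be the first time at which $\max_i\|w_i(t,\cdot)\|_{L^\infty}=1/2$. On $[0,t_\ep]$, $\mathbf w$ is a subsolution of \eqref{pop}, so $\bu\geq\mathbf w$. Let $H=\max_if_i(1,\dots,1)$. On the same interval $w_i\leq1/4+\ep Ht$, and therefore $t_\ep\geq1/(4\ep H)$.

For $\tau\leq t_\ep$, Duhamel's formula gives $0\leq w_i(t_\ep)-P^i_\tau w_i(t_\ep-\tau)\leq\ep H\tau$. Consequently, for all $x$ and $h$,
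$$
|w_i(t_\ep,x+h)-w_i(t_\ep,x)|\leq e^{-\tau}+\|\psi^i_\tau(\cdot+h)-\psi^i_\tau\|_{L^1}+\ep H\tau .
$$
By Lemma \ref{lem:lin} (iv), we can fix $\tau$ so that the sum of the first two terms is at most $1/16$ for all $i$ and all $|h|\leq R^*$. We then take $\ep$ so small that $\ep H\tau\leq1/16$, which also ensures $\tau\leq t_\ep$.

Choose $i$ and $x$ with $w_i(t_\ep,x)\geq3/8$. Then $u_i(t_\ep,\cdot)\geq w_i(t_\ep,\cdot)\geq1/4$ on $x+B_{R^*}$, and Lemma \ref{lem:invade} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alf} M. Alfaro, \emph{Fujita blow up phenomena and hair trigger effect: the role of dispersal tails}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017); arXiv:1605.00891.

\bibitem{AW} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978).

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

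\bibitem{Bil} P. Biler, \emph{Blowup of solutions for nonlinear nonlocal heat equations}, arXiv:1807.03569.

\bibitem{BLW} M. Birkner, J. A. L\'opez-Mimbela and A. Wakolbinger, \emph{Blow-up of semilinear PDE's at the critical dimension. A probabilistic approach}, Proc. Amer. Math. Soc. 130 (2002).

\bibitem{CFL} R. Castillo, R. Freire and M. Loayza, \emph{Global and nonglobal solutions for an abstract semilinear heat equation}, arXiv:2610.04550.

\bibitem{CCR} E. Chasseigne, M. Chaves and J. D. Rossi, \emph{Asymptotic behavior for nonlocal diffusion equations}, J. Math. Pures Appl. 86 (2006).

\bibitem{EH} M. Escobedo and M. A. Herrero, \emph{Boundedness and blow up for a semilinear reaction-diffusion system}, J. Differential Equations 89 (1991).

\bibitem{EL} M. Escobedo and H. A. Levine, \emph{Critical blowup and global existence numbers for a weakly coupled system of reaction-diffusion equations}, Arch. Rational Mech. Anal. 129 (1995).

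\bibitem{FLU} M. Fila, H. A. Levine and Y. Uda, \emph{A Fujita-type global existence--global non-existence theorem for a system of reaction diffusion equations with differing diffusivities}, Math. Methods Appl. Sci. 17 (1994).

\bibitem{FT} D. Finkelshtein and P. Tkachov, \emph{The hair-trigger effect for a class of nonlocal nonlinear equations}, Nonlinearity 31 (2018).

\bibitem{Fuj} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966).

\bibitem{GQ} J. Garc\'{\i}a-Meli\'an and F. Quir\'os, \emph{Fujita exponents for evolution problems with nonlocal diffusion}, J. Evol. Equ. 10 (2010).

\bibitem{GK} M. Guedda and M. Kirane, \emph{Criticality for some evolution equations}, Differ. Equ. 37 (2001).

\bibitem{Hay} K. Hayakawa, \emph{On nonexistence of global solutions of some semilinear parabolic differential equations}, Proc. Japan Acad. 49 (1973).

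\bibitem{IIK} N. Ioku, K. Ishige and T. Kawakami, \emph{Existence of solutions to a fractional semilinear heat equation in uniformly local weak Zygmund-type spaces}, Anal. PDE 18 (2025).

\bibitem{KO} T. Kakehi and Y. Oshita, \emph{Blowup and global existence of a solution to a semilinear reaction-diffusion system with the fractional Laplacian}, Math. J. Okayama Univ. 59 (2017).

\bibitem{KQ} M. Kirane and M. Qafsaoui, \emph{Global nonexistence for the Cauchy problem of some nonlinear reaction-diffusion systems}, J. Math. Anal. Appl. 268 (2002).

\bibitem{KST} K. Kobayashi, T. Sirao and H. Tanaka, \emph{On the growing up problem for semilinear heat equations}, J. Math. Soc. Japan 29 (1977).

\bibitem{LS} R. Laister and M. Sier\.z\k{e}ga, \emph{A blow-up dichotomy for semilinear fractional heat equations}, arXiv:1912.01537.

\bibitem{LW} J. A. L\'opez-Mimbela and A. Wakolbinger, \emph{A probabilistic proof of non-explosion of a non-linear PDE system}, J. Appl. Probab. 37 (2000).

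\bibitem{MP} G. Meglioli and F. Punzo, \emph{Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces}, arXiv:2610.01588.

\bibitem{Sug} S. Sugitani, \emph{On nonexistence of global solutions for some nonlinear integral equations}, Osaka J. Math. 12 (1975).

\bibitem{Ume} N. Umeda, \emph{Blow-up and large time behavior of solutions of a weakly coupled system of reaction-diffusion equations}, Tsukuba J. Math. 27 (2003).

\bibitem{Vil} J. Villa-Morales, \emph{Blow-up of mild solutions of a system of partial differential equations with distinct fractional diffusions}, Electron. J. Differential Equations (2014).

\bibitem{Yan} J. Yang, \emph{Fujita-type phenomenon of nonlinear coupled nonlocal diffusion system}, J. Math. Anal. Appl. 428 (2015).

\end{thebibliography}

\end{document}
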